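\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Classifying finite term relations\\ for exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential polynomials are the orthogonal polynomials attached to a planar shape by its exponential transform. Gustafsson and Putinar showed that a three term recurrence singles out the ellipses. We determine, for recurrences of every length, all the shapes whose exponential polynomials are complete and obey such a recurrence, with no regularity assumed. These shapes are the regions covered twice by one half of a real algebraic curve with two places at infinity. In contrast with the case of Bergman polynomials, every length from three on occurs, and the solutions are dense among smooth shapes of any topology. For rational curves with distinct double points we express the polynomials and their norms by determinants of fixed size.
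\end{abstract}

\section{Introduction}

Exponential polynomials form a family of complex orthogonal polynomials $P_0,P_1,\dots$ attached to a bounded planar shape. They are the subject of the monograph \cite{GP17}, and they underlie an algorithm which reconstructs a shape from its moments \cite{GHMP}.

Recall that a shape may be described by its \emph{shade function} $g$, a compactly supported function with values in $[0,1]$. By a theory going back to Pincus \cite{Pi}, shade functions are in bijection with irreducible hyponormal operators whose self-commutator has rank one. The link between the two is the \emph{exponential transform} of $g$, and the coefficients of this transform are the entries of the scalar product which defines the $P_n$.

A basic question about any family of orthogonal polynomials in the plane is whether it satisfies a \emph{finite term relation}
\begin{equation}\label{eq:rec}
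zP_n(z)=P_{n+1}(z)+\sum_{k=0}^{d}c_{n,k}P_{n-k}(z),\qquad n\ge0,
\end{equation}
with $d$ independent of $n$. For the Bergman polynomials of a sufficiently regular simply connected domain, this happens only for ellipses, whatever the value of $d$ \cite{PS,KS}. Gustafsson and Putinar took up the question for exponential polynomials in \cite{GP19}. Under regularity assumptions, they proved that $d=1$ again characterizes ellipses. For general $d$ they reduced \eqref{eq:rec} to a condition on the first row of the recurrence matrix. They also gave a test for it in terms of Cauchy transforms, and indicated how to recover $g$ when the test succeeds. This leaves open which shapes occur for $d\ge2$, and indeed whether any do. We know of no earlier example, other than the ellipses, in which the polynomials are complete.

We answer this question for all shade functions whose exponential polynomials are complete. Completeness is automatic for analytic Jordan domains as soon as all the $P_n$ exist, and it discards cases such as the annulus, where $P_n=z^n$ by symmetry. Our results are the following.
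\begin{itemize}
\item[(i)] The relation \eqref{eq:rec} forces $g$ to be the characteristic function of a set defined by one explicit polynomial inequality of degree $2d$.
\item[(ii)] It holds, with $d$ minimal, if and only if $1+g$ is the number of sheets of a map $X$ from a compact bordered Riemann surface to the sphere, where $X$ has a single simple pole and extends to the double of the surface with one more pole, of order $d$, at the mirror point.
\item[(iii)] Every $d\ge1$ occurs. Every smoothly bounded open set, with any number of components and holes, is a smooth limit of shapes with a finite term relation.
\item[(iv)] When the surface is a disc and the curve has distinct double points, $P_n$ and its norm are given by explicit determinants whose size does not depend on $n$.
\end{itemize}
For instance, the domain bounded by the curve $e^{i\theta}+\frac14e^{-i\theta}+\frac14e^{2i\theta}$ has a four term relation and no shorter one.

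Several of our tools come from earlier work. Letting one operator act on the eigenspaces of another to produce an algebraic curve is the method of Burchnall and Chaundy \cite{BC} and of Krichever \cite{Kr}. Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO} applied it to semi-infinite band matrices with a rank one commutator, and the determinants in (iv) are theirs. Statement (i) is a counterpart of Putinar's description of quadrature domains \cite{Pu}. Halves of real algebraic curves appear in Yakubovich's theory of subnormal operators \cite{Ya}, and the surfaces in (ii) are multi-sheeted algebraic domains in the sense of Gustafsson and Tkachev \cite{GT}, who studied the exponential transforms of such domains. The proof of (iii) adapts Gustafsson's approximation argument on the Schottky double \cite{Gu}.

The plan of the paper is the following.

Section~\ref{sec:exp} introduces the exponential polynomials. We recall the operator $Z$ attached to a shape in Section~\ref{sec:op}, collect some consequences of its commutation relation in Section~\ref{sec:comm}, and reduce \eqref{eq:rec} to a single vector identity in Section~\ref{sec:fin}.

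Section~\ref{sec:spec} derives necessary conditions. We construct a polynomial $F$ and a family of approximate common eigenvectors of $Z$ and $Z^*$ in Section~\ref{sec:wave}. The sign of $F$ gives the shape (Section~\ref{sec:shape}), and the eigenvectors fill one half of the curve $F=0$ (Section~\ref{sec:half}).

Section~\ref{sec:main} shows that these conditions are sufficient. It ends with our main result, Theorem~\ref{th:main}.

Section~\ref{sec:app} contains the applications: the density theorem in Section~\ref{sec:dense}, the explicit formulas in Section~\ref{sec:rat}, and a sharp moment inequality in Section~\ref{sec:mom}. Section~\ref{sec:conc} lists some remaining questions, and the Appendix deals with completeness.

\section{Exponential polynomials}\label{sec:exp}

\subsection{From shapes to operators}\label{sec:op}

Scalar products are linear in their first argument. For a polynomial $q$ we write $\bar q(s)=\overline{q(\bar s)}$.

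\begin{definition}
A \emph{shade function} is a compactly supported measurable function $g:\C\to[0,1]$ which is not almost everywhere zero. Its moments are $a_{jk}=\frac1\pi\int\zeta^j\bar\zeta^kg\,dA$, where $dA$ is the area measure. Its \emph{exponential transform} is
\begin{equation}
E(z,w)=\exp\Big(-\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{(\zeta-z)(\bar\zeta-\bar w)}\Big).
\end{equation}
The numbers $b_{jk}$ are defined by the expansion, for large $z$ and $w$,
\begin{equation}\label{eq:b}
E(z,w)=\exp\Big(-\sum_{j,k\ge0}\frac{a_{jk}}{z^{j+1}\bar w^{k+1}}\Big)=1-\sum_{j,k\ge0}\frac{b_{jk}}{z^{j+1}\bar w^{k+1}} .
\end{equation}
\end{definition}

Note that $b_{j0}=a_{j0}$. We set $t=b_{00}>0$. We use the following part of the theory of the principal function, due to Pincus and Carey--Pincus; see \cite[Chapters X and XI]{MP}.

\begin{theorem}\label{th:pincus}
For every shade function $g$ there are a Hilbert space $\HH$, a bounded operator $Z$ on $\HH$ with no nontrivial reducing subspace, and a vector $\xi$, such that
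\begin{equation}\label{eq:comm}
(ZZ^*-Z^*Z)x=\ip{x}{\xi}\,\xi\qquad(x\in\HH)
\end{equation}
and such that the vectors $k_z=(z-Z)^{-1}\xi$ satisfy, for large $z$ and $w$,
\begin{equation}\label{eq:E}
\ip{k_z}{k_w}=1-E(z,w).
\end{equation}
The spectrum of $Z$ is the essential support of $g$. For almost every $z$ outside the essential spectrum of $Z$, the Fredholm index of $z-Z$ equals $g(z)$.
\end{theorem}

The theorem is usually stated for the hyponormal operator $T$ with principal function $g$. Our $Z$ is $JT^*J$, where $J$ is any antiunitary involution.

By \eqref{eq:E} we have $b_{jk}=\ip{Z^j\xi}{Z^k\xi}$, and in particular $t=\|\xi\|^2$. By a theorem of Putinar \cite{Pu}, the vectors $\xi,Z\xi,\dots,Z^n\xi$ are linearly dependent if and only if $g$ is the characteristic function of a \emph{quadrature domain} of order at most $n$. This is a bounded open set over which the integral of an integrable holomorphic function is a fixed combination of its values and derivatives at $n$ points, counted with multiplicity.

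\begin{definition}
If the vectors $Z^n\xi$, $n\ge0$, are linearly independent, the \emph{exponential polynomials} of $g$ are the monic polynomials $P_n$ of degree $n$ for which the vectors $e_n=P_n(Z)\xi$ are pairwise orthogonal. We set $h_n=\|e_n\|^2$. The polynomials are \emph{complete} if the $e_n$ span a dense subspace of $\HH$.
\end{definition}

The space $\HH$ has infinite dimension, since the commutator \eqref{eq:comm} has nonzero trace. Hence, if the $Z^n\xi$ span a dense subspace, they are automatically independent.

\begin{proposition}\label{prop:complete}
Let $g$ be the characteristic function of a domain bounded by an analytic Jordan curve. If this domain is not a quadrature domain, its exponential polynomials are complete.
\end{proposition}

This is proved in Appendix~\ref{app}. It only serves to show the scope of the completeness hypothesis.

\subsection{Consequences of the commutation relation}\label{sec:comm}

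For all $z\in\C$ and $x\in\HH$, equation \eqref{eq:comm} gives
\begin{equation}\label{eq:norm}
\|(\bar z-Z^*)x\|^2=\|(z-Z)x\|^2+|\ip x\xi|^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $Z^*$ has no eigenvalue.
\item[(b)] The form $\ip{\cdot}{\xi}$ is injective on $\ker(z-Z)$. In particular this kernel has dimension at most $1$.
\item[(c)] Let $(z-Z)x=\xi$. Then $\|x\|\le1$ if $z-Z$ is invertible, and $\|x\|\ge1$ if $z$ is an eigenvalue of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Z^*x=\bar zx$, then $Zx=zx$ by \eqref{eq:norm}. So $\C x$ reduces $Z$, and $x=0$. This proves (a), and (b) follows from (a) and \eqref{eq:norm}.

If $z-Z$ is invertible, let $x'=(\bar z-Z^*)^{-1}x$. Then $\ip\xi{x'}=\|x\|^2$, and \eqref{eq:norm} applied to $x'$ gives $\|x\|^2\ge\|x\|^4$. If $z$ is an eigenvalue, choose an eigenvector $\kappa$ with $\ip\kappa\xi=1$. Then $(\bar z-Z^*)\kappa$ is a unit vector by \eqref{eq:norm}, and $\ip{x}{(\bar z-Z^*)\kappa}=\ip\xi\kappa=1$.
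\end{proof}

\subsection{Finite term relations}\label{sec:fin}

\begin{definition}
A shade function is \emph{of type $d$} if its exponential polynomials are complete and $d$ is the least nonnegative integer for which a relation \eqref{eq:rec} holds (with $P_m=0$ for $m<0$). A set is of type $d$ if its characteristic function is.
\end{definition}

The next statement is a form of the first row criterion of \cite{GP19}. We include its short proof.

\begin{proposition}\label{prop:q}
A shade function is of type $d$ if and only if there is a polynomial $q(z)=q_dz^d+\dots+q_0$, with $q_d\ne0$, such that
\begin{equation}\label{eq:q}
Z^*\xi=q(Z)\xi .
\end{equation}
In that case $q$ is unique and $d\ge1$. If $d=1$, then $|q_1|>1$.
\end{proposition}

\begin{proof}
If \eqref{eq:rec} holds, then $\ip{Z^*\xi}{e_n}=\ip{e_0}{Ze_n}=0$ for $n>d$. By completeness, \eqref{eq:q} holds with $\deg q\le d$.

Conversely, assume \eqref{eq:q} with $\deg q\le d$. By \eqref{eq:comm},
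\[
Z^*Z^m\xi=Z^mq(Z)\xi-\sum_{j=0}^{m-1}\ip{Z^{m-1-j}\xi}{\xi}\,Z^j\xi .
\]
Thus the closed span of the $Z^m\xi$ reduces $Z$, and it is all of $\HH$. The same formula gives $\ip{Ze_n}{e_m}=\ip{e_n}{Z^*e_m}=0$ for $n>m+d$, which is \eqref{eq:rec}. Since the $Z^m\xi$ are independent, $q$ is unique and its degree is the type.

By Lemma~\ref{lem:basic}(a), $q$ is not constant. If $d=1$, put $c=\ip{Z\xi}\xi/t$. Projecting \eqref{eq:q} orthogonally to $\xi$ gives $(Z^*-\bar c)\xi=q_1(Z-c)\xi$. Then \eqref{eq:norm} reads $(|q_1|^2-1)\|(Z-c)\xi\|^2=t^2>0$.
\end{proof}

\section{The spectral curve}\label{sec:spec}

Throughout this section, $g$ is of type $d$ and $q$ is the polynomial in \eqref{eq:q}.

\subsection{Wave vectors}\label{sec:wave}

We introduce the vector
\begin{equation}\label{eq:v}
v_z=\frac{q(z)-q(Z)}{z-Z}\,\xi=\sum_{j=0}^{d-1}\Big(\sum_{m=j+1}^dq_mz^{m-1-j}\Big)Z^j\xi .
\end{equation}
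It is a polynomial in $z$ of degree $d-1$ with leading coefficient $q_d\xi$. By \eqref{eq:q},
\begin{equation}\label{eq:v2}
(z-Z)v_z=q(z)\xi-Z^*\xi .
\end{equation}

\begin{definition}[Spectral polynomial]
We set
\begin{equation}\label{eq:F}
F(z,s)=\big(s-q(z)\big)\big(z-\bar q(s)\big)+t-\ip{v_z}{v_{\bar s}} .
\end{equation}
\end{definition}

This polynomial has degree $d+1$ in each variable. Its coefficient of $s^{d+1}$ is the nonzero constant $-\bar q_d$, and
\begin{equation}\label{eq:sym}
\overline{F(z,s)}=F(\bar s,\bar z).
\end{equation}

For $z\in\C$, let $\mathcal N_z$ be the space of all $x\in\HH$ such that $(z-Z)x$ is a multiple of $\xi$, and write $(z-Z)x=\lambda(x)\xi$. By Lemma~\ref{lem:basic}(b), $\dim\mathcal N_z\le2$. The operator $Z^*$ acts on this space once we correct it as follows:
\begin{equation}
D_zx=Z^*x+\lambda(x)v_z\qquad(x\in\mathcal N_z).
\end{equation}

\begin{proposition}\label{prop:D}
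$D_z$ is an endomorphism of $\mathcal N_z$, and its characteristic polynomial divides $F(z,\cdot)$.
\end{proposition}

\begin{proof}
By \eqref{eq:comm} we have $(z-Z)Z^*x=\lambda(x)Z^*\xi-\ip x\xi\xi$. Adding $\lambda(x)$ times \eqref{eq:v2}, we find that $D_zx\in\mathcal N_z$, with
\begin{equation}\label{eq:lam}
\lambda(D_zx)=\lambda(x)q(z)-\ip x\xi .
\end{equation}
To each $x\in\mathcal N_z$ we attach the polynomial of degree at most $d$
\[
f_x(s)=\lambda(x)\big(z-\bar q(s)\big)+\ip{x}{v_{\bar s}} .
\]
If $f_x=0$, the coefficient of $s^d$ gives $\lambda(x)=0$, and then that of $s^{d-1}$ gives $\ip x\xi=0$. So $x=0$ by Lemma~\ref{lem:basic}(b). Next, \eqref{eq:v2} at the point $\bar s$ gives
\[
s\ip x{v_{\bar s}}-\ip{Z^*x}{v_{\bar s}}=\ip{x}{q(\bar s)\xi-Z^*\xi}=\big(\bar q(s)-z\big)\ip x\xi+\lambda(x)t .
\]
Together with \eqref{eq:lam}, this yields
\begin{equation}\label{eq:inter}
s\,f_x(s)-f_{D_zx}(s)=\lambda(x)F(z,s).
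\end{equation}
Hence $x\mapsto f_x$ embeds $\mathcal N_z$ in $\C[s]/(F(z,\cdot))$ and turns $D_z$ into multiplication by $s$. The characteristic polynomial of this multiplication is $F(z,\cdot)$, up to a constant factor.
\end{proof}

\begin{definition}
A \emph{wave vector} at $(z,s)\in\C^2$ is a vector $\psi\in\HH$ such that
\begin{equation}\label{eq:wave}
(z-Z)\psi=\xi,\qquad (s-Z^*)\psi=v_z .
\end{equation}
\end{definition}

In other words, $\psi$ is an eigenvector of $D_z$ for the eigenvalue $s$, normalized by $\lambda(\psi)=1$. By Lemma~\ref{lem:basic}(a), every eigenvector of $D_z$ has $\lambda\neq0$. So a wave vector exists at $(z,s)$ exactly when $s$ is an eigenvalue of $D_z$, and it is then unique. In that case Proposition~\ref{prop:D} and \eqref{eq:lam} give
\begin{equation}\label{eq:psixi}
F(z,s)=0,\qquad \ip\psi\xi=q(z)-s .
\end{equation}
For large $z$ we have $\mathcal N_z=\C k_z$. Thus $k_z$ is the wave vector at $(z,y(z))$, where
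\begin{equation}\label{eq:y}
y(z)=q(z)-\ip{k_z}\xi .
\end{equation}

\begin{lemma}\label{lem:gram}
If $\psi$ and $\psi'$ are wave vectors at $(z,s)$ and $(z',s')$, then
\begin{equation}\label{eq:gram}
F(z,\bar z')=(\bar z'-s)(z-\bar s')\big(1-\ip\psi{\psi'}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $D_z\psi=s\psi$, equation \eqref{eq:inter} gives $F(z,\bar z')=(\bar z'-s)f_\psi(\bar z')$. By \eqref{eq:wave} and \eqref{eq:psixi},
\[
\ip\psi{v_{z'}}=\bar s'\ip\psi{\psi'}-\ip{Z\psi}{\psi'}=(\bar s'-z)\ip\psi{\psi'}+\overline{q(z')}-\bar s' .
\]
Therefore $f_\psi(\bar z')=z-\overline{q(z')}+\ip\psi{v_{z'}}=(z-\bar s')(1-\ip\psi{\psi'})$.
\end{proof}

\subsection{Equation of the shape}\label{sec:shape}

By \eqref{eq:sym}, $F(z,\bar z)$ is real. Let
\[
\Gamma=\{z:F(z,\bar z)=0\},\qquad \Omega=\{z:F(z,\bar z)<0\}.
\]
The set $\Gamma$ has zero area because $F\ne0$.

\begin{proposition}\label{prop:shape}
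For $z\notin\Gamma$, the operator $z-Z$ is onto and $\dim\mathcal N_z=1+\chi_\Omega(z)$. Moreover $g=\chi_\Omega$ almost everywhere.
\end{proposition}

\begin{proof}
Let $V$ be the span of the vectors $Z^{*l}Z^j\xi$ with $0\le j,l\le d+1$. For large $z$ we have $Zk_z=zk_z-\xi$ and $Z^*k_z=y(z)k_z-v_z$. It follows that
\[
Z^{*l}Z^jk_z\equiv z^jy(z)^lk_z\pmod V,\qquad 0\le j,l\le d+1 .
\]
Write $F=\sum F_{jl}z^js^l$. As $F(z,y(z))=0$, the operator $\sum F_{jl}Z^{*l}Z^j$ sends all these $k_z$ into $V$. They span a dense subspace by completeness, so this operator has finite rank. The image of $Z$ in the Calkin algebra is normal by \eqref{eq:comm}. The functional calculus for this image then shows that the essential spectrum of $Z$ lies in $\Gamma$.

Let $z\notin\Gamma$. Then $z-Z$ is Fredholm. By Lemma~\ref{lem:basic} it is onto, its index $\nu$ is $0$ or $1$, and $\dim\mathcal N_z=1+\nu$. Choose an eigenvalue $s$ of $D_z$, with wave vector $\psi$. Lemma~\ref{lem:gram} gives
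\[
F(z,\bar z)=|\bar z-s|^2\big(1-\|\psi\|^2\big).
\]
By Lemma~\ref{lem:basic}(c), this nonzero number is positive if $\nu=0$ and negative if $\nu=1$. So $\nu=\chi_\Omega(z)$, and the last claim follows from Theorem~\ref{th:pincus}.
\end{proof}

\begin{example}[Three terms, $d=1$]
Here $v_z=q_1\xi$, and $\Omega$ is the set
\[
|\bar z-q_1z-q_0|^2<(|q_1|^2-1)\,t .
\]
This is an ellipse, in agreement with \cite{GP19}.
\end{example}

\subsection{The two halves of the curve}\label{sec:half}

Let $\sigma$ be an antiholomorphic involution of a compact connected Riemann surface. It is classical that its fixed set is a finite union of disjoint circles, and that the complement of this set is either connected or made of two components exchanged by $\sigma$. In the second case we call these components the \emph{halves} of the surface. Each has the fixed set as its boundary.

\begin{definition}\label{def:cover}
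A \emph{cover of type $d$} consists of a compact connected Riemann surface $\Sigma$, an antiholomorphic involution $\sigma$ which divides it into two halves, one of these halves $M$, a point $o\in M$, and a meromorphic function $X$ on $\Sigma$. We require $X$ to have a simple pole at $o$, a pole of order exactly $d\geq 1$ at $o^*=\sigma(o)$, and no other pole. We write $Y=\overline{X\circ\sigma}$, and we denote by $n_M(z)$ the number of solutions of $X(u)=z$ in $M$, counted with multiplicity.
\end{definition}

\begin{theorem}\label{th:nec}
The compact normalization of the curve $F=0$ is a cover of type $d$ with $n_M=1+g$ almost everywhere.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the compact normalization of the reduced curve $\{F=0\}$, which is not yet known to be connected. Let $X$ and $Y$ be the functions induced on $\Sigma$ by $z$ and $s$. By \eqref{eq:sym}, the map $(z,s)\mapsto(\bar s,\bar z)$ lifts to an antiholomorphic involution $\sigma$, and $Y=\overline{X\circ\sigma}$.

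\emph{Step 1: the poles.} The leading coefficient of $F$ in $s$ is constant. So $X$ is nonconstant on each component of $\Sigma$, and its total degree is at most $d+1$, with equality only if $F$ has no repeated factor. The branch $s=y(z)$ defines a point $o$ at which $X$ has a simple pole and $Y$ has a pole of order $d$. Hence $X$ has a pole of order $d$ at $o^*=\sigma(o)$.

Clearly $o^*\ne o$ if $d\ge2$. If $d=1$, the function $Y/X$ equals $q_1$ at $o$ and $1/\bar q_1$ at $o^*$, and these values differ because $|q_1|>1$. Thus $X$ has degree $d+1$ and no other pole, and $F$ has no repeated factor. Let $B$ be the finite set of $z$ for which $F(z,\cdot)$ has a multiple root.

\emph{Step 2: continuation of wave vectors.} Let
\[
W=\{u\in\Sigma\setminus\{o,o^*\}:\ Y(u)\ne\overline{X(u)}\}.
\]
The equality $Y(u)=\overline{X(u)}$ says that $u$ and $\sigma(u)$ have the same image under $(X,Y)$. This map is injective outside a finite set. So $W$ is obtained from $\Sigma$ by removing the fixed set of $\sigma$ and finitely many other points.

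Let $U$ be the set of points of $W$ near which there is a holomorphic $\HH$-valued map $\psi$ such that $\psi(u)$ is a wave vector at $(X(u),Y(u))$. It is open, and we claim that it is closed in $W$. Let $u_0\in W$ lie in the closure of $U$. The kernel
\[
G(u,u')=1-\frac{F\big(X(u),\overline{X(u')}\big)}{\big(\overline{X(u')}-Y(u)\big)\big(X(u)-\overline{Y(u')}\big)}
\]
is holomorphic in $u$ and antiholomorphic in $u'$ near $(u_0,u_0)$. Choose a coordinate disc $\{|\zeta|<3\}\subset W$, centered at $u_0$, on whose square this holds and $|G|$ is bounded by a constant $A$. Choose $\zeta_1\in U$ with $|\zeta_1|<1$, and expand $\psi=\sum\psi_m(\zeta-\zeta_1)^m$ near $\zeta_1$.

By Lemma~\ref{lem:gram}, $\ip{\psi(\zeta)}{\psi(\zeta')}=G(\zeta,\zeta')$ near $(\zeta_1,\zeta_1)$. So $\|\psi_m\|^2$ is the Taylor coefficient of order $(m,m)$ of $G$ at this point, and Cauchy's estimate gives $\|\psi_m\|^2\le A\,4^{-m}$. The series therefore converges for $|\zeta-\zeta_1|<2$. Its sum satisfies \eqref{eq:wave} there by analytic continuation. Hence $u_0\in U$, and $U$ is a union of components of $W$.

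\emph{Step 3: counting.} For $z\notin\Gamma$, the space $\mathcal N_z$ is identified with the kernel of the surjective operator $(x,\lambda)\mapsto(z-Z)x-\lambda\xi$, which depends holomorphically on $z$. These spaces thus form a holomorphic vector bundle over each component of $\C\setminus\Gamma$, and $D_z$ is a holomorphic endomorphism of it.

Let $z\notin\Gamma\cup B$. The $d+1$ points of $X^{-1}(z)$ lie in $W$, and $Y$ maps them bijectively onto the roots of $F(z,\cdot)$. By Proposition~\ref{prop:D}, the eigenvalues of $D_z$ are simple and are among these roots. Being simple, they depend holomorphically on $z$, and so do their wave vectors. Therefore a point $u\in X^{-1}(z)$ is in $U$ if and only if $Y(u)$ is an eigenvalue of $D_z$. By Proposition~\ref{prop:shape},
\begin{equation}\label{eq:count}
\#\big(U\cap X^{-1}(z)\big)=1+\chi_\Omega(z),\qquad z\notin\Gamma\cup B .
\end{equation}
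The set $U$ contains all points of $W$ close to $o$, where $\psi=k_z$. Taking $z$ large in \eqref{eq:count} shows that $U\neq W$.

\emph{Step 4: the halves.} Suppose that $\Sigma$ is disconnected. Each component contains a pole of $X$, so there are two of them, exchanged by $\sigma$. Then $\sigma$ has no fixed point, and $U$ is the component of $o$ minus a finite set. Since $X$ has degree $1$ on this component, \eqref{eq:count} gives $g=0$, a contradiction.

So $\Sigma$ is connected. As $W$ is disconnected, $\sigma$ divides $\Sigma$ into two halves. If $M$ is the half containing $o$, then $U=M\cap W$, and \eqref{eq:count} says that $n_M=1+g$ almost everywhere.
\end{proof}

To sum up this section, a finite term relation leaves no room for intermediate shades, and it makes the shape the doubly covered region of a cover. It remains to see that no further condition is needed.

\section{Proof of the main theorem}\label{sec:main}

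We now fix a cover of type $d$ and a shade function $g$ with $n_M=1+g$ almost everywhere. Nothing is assumed about the exponential polynomials of $g$.

\subsection{The exponential transform of a cover}

Since $1/X$ is a local coordinate at $o$, we may write $Y=y(X)$ near $o$, where $y(z)$ is a Laurent series at infinity with a pole of order $d$. For such a series $f$, let $f_+$ be its polynomial part and let $f_-=f-f_+$. We \emph{define} $q=y_+$, which is a polynomial of degree $d$.

\begin{lemma}\label{lem:res}
We have $y(z)=q(z)-\ip{k_z}\xi$. Moreover, in the expansion of $(\bar w-y(z))E(z,w)$ in decreasing powers of $\bar w$, every coefficient is a polynomial in $z$.
\end{lemma}

\begin{proof}
By the argument principle, the cycle $X(\partial M)$ has winding number $n_M(z)-1=g(z)$ around almost every $z$. On $\partial M$ we have $Y=\bar X$, and the only pole of $X$ or $Y$ in $M$ is $o$. Green's formula and the residue theorem give, for $j\ge0$ and $k\ge1$,
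\[
k\,a_{j,k-1}=\frac1{2\pi i}\oint_{\partial M}X^jY^k\,dX=\mathop{\rm Res}_{z=\infty}z^jy(z)^k\,dz=-[z^{-j-1}]\,y(z)^k .
\]
For $k=1$ this is the first claim, because $a_{j0}=\ip{Z^j\xi}\xi$. Substituting in \eqref{eq:b}, we get $\log E=\sum_{k\ge1}(y^k)_-/(k\bar w^k)$. Hence, as formal series in $1/\bar w$,
\[
\Big(1-\frac{y(z)}{\bar w}\Big)E(z,w)=\exp\Big(-\sum_{k\ge1}\frac{(y^k)_+(z)}{k\,\bar w^k}\Big).
\]
The right-hand side has polynomial coefficients.
\end{proof}

\subsection{Back to the operator}

We now turn this property of $E$ into an identity for $Z$, in the spirit of the Cauchy transform test of \cite{GP19}.

\begin{proposition}\label{prop:suff}
We have $Z^*\xi=q(Z)\xi$.
\end{proposition}

\begin{proof}
Let $\eta=Z^*\xi-q(Z)\xi$, and define $v_z$ by \eqref{eq:v}. For large $z$, equation \eqref{eq:comm} gives
\[
Z^*k_z=(z-Z)^{-1}Z^*\xi-\ip{k_z}\xi k_z=y(z)k_z-v_z+(z-Z)^{-1}\eta .
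\]
Take the scalar product with $k_w$, and use $Zk_w=wk_w-\xi$ and \eqref{eq:E}. We obtain
\[
\ip{(z-Z)^{-1}\eta}{k_w}=\bar w-q(z)+\ip{v_z}{k_w}-\big(\bar w-y(z)\big)E(z,w).
\]
Expand both sides in powers of $\bar w$. The coefficients on the left contain only negative powers of $z$. Those on the right are polynomials in $z$, by Lemma~\ref{lem:res}. So both sides vanish, which means that $\ip{\eta}{Z^{*j}Z^k\xi}=0$ for all $j,k\ge0$. In particular $\eta$ is orthogonal to $Z^*\xi$ and to $q(Z)\xi$, hence to itself.
\end{proof}

\subsection{End of the proof}

\begin{theorem}[Main theorem]\label{th:main}
Let $g$ be a shade function and let $d\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] The exponential polynomials of $g$ are complete and satisfy a relation \eqref{eq:rec} with $d+2$ terms, but no shorter one.
\item[(b)] There is a cover of type $d$ such that $n_M=1+g$ almost everywhere.
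\end{itemize}
When these conditions hold, the cover is unique up to isomorphism, and $g$ is almost everywhere the characteristic function of
\begin{equation}\label{eq:Omega}
\Omega=\big\{z\in\C:\ |\bar z-q(z)|^2+t<\|v_z\|^2\big\},
\end{equation}
with $q$ and $v_z$ given by \eqref{eq:q} and \eqref{eq:v}.
\end{theorem}

\begin{proof}
Theorem~\ref{th:nec} shows that (a) implies (b). Propositions~\ref{prop:suff} and \ref{prop:q} give the converse. Formula \eqref{eq:Omega} is Proposition~\ref{prop:shape}.

For uniqueness, consider any cover as in (b). By Lemma~\ref{lem:res} and Proposition~\ref{prop:suff}, its series $y$ is the one in \eqref{eq:y}. So $F(X,Y)$ vanishes near $o$, hence everywhere. Thus $(X,Y)$ induces a holomorphic map to the cover of Theorem~\ref{th:nec}, which respects $X$, $\sigma$ and $o$. This map has degree one, because $X$ has degree $d+1$ on both surfaces.
\end{proof}

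By Proposition~\ref{prop:complete}, the requirement of completeness may be dropped from (a) for analytic Jordan domains which are not quadrature domains.

\section{Applications}\label{sec:app}

\subsection{Shapes of arbitrary topology}\label{sec:dense}

We use Runge's theorem in the following form \cite{Ro}. Let $L$ be a compact subset of a compact Riemann surface, with connected complement, and let $p\notin L$. Then every function holomorphic near $L$ is a uniform limit on $L$ of meromorphic functions with no pole other than $p$.

\begin{theorem}\label{th:dense}
Let $\Omega_0$ be a nonempty bounded open set with $C^\infty$ boundary, and let $m\ge1$. There are open sets of finite type, with analytic boundary and diffeomorphic to $\Omega_0$, whose boundaries are arbitrarily close to $\partial\Omega_0$ in the $C^m$ topology.
\end{theorem}

\begin{proof}
After a small perturbation we may assume that $\partial\Omega_0$ consists of finitely many disjoint analytic Jordan curves. Choose a closed segment in each component of $\Omega_0$. Take a Riemann sphere and a separate copy of $\overline{\Omega_0}$, slit both along these segments, and glue them crosswise along each slit.

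The result is a compact connected bordered Riemann surface $\overline M$ with a holomorphic projection $X_0$ to the sphere. This projection has a single pole $o$, which is simple, and it identifies $\partial M$ with the positively oriented boundary of $\Omega_0$. Let $\Sigma$ be the Schottky double of $\overline M$, with its involution $\sigma$, and let $o^*=\sigma(o)$. As $\partial\Omega_0$ is analytic, $X_0$ extends meromorphically near a compact set $L$, the union of $\overline M$ and a thin collar, with no new pole. The complement of $L$ is connected and contains $o^*$.

By the Riemann--Roch theorem there is a meromorphic function $R$ on $\Sigma$ with the same polar part as $X_0$ at $o$, and with no other pole except at $o^*$. Applying Runge's theorem to $X_0-R$, we get meromorphic functions $X$ on $\Sigma$, with a simple pole at $o$ and no other pole except at $o^*$, for which $X-X_0$ is arbitrarily small on $L$.

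By Cauchy's estimates, $X$ is then close to $X_0$ on $\partial M$ in the $C^m$ topology. So $X(\partial M)$ is the oriented boundary of an open set $\Omega$ which is a small deformation of $\Omega_0$. The argument principle gives $n_M=1+\chi_\Omega$ off $\partial\Omega$. In particular $X$ has degree at least $2$, so it does have a pole at $o^*$, of some order $d\ge1$. By Theorem~\ref{th:main}, $\Omega$ is of type $d$.
\end{proof}

\subsection{The case of rational curves}\label{sec:rat}

\subsubsection{Laurent polynomial boundaries}

If $\Sigma$ has genus zero, we may take $M$ to be the unit disc, $o=0$ and $\sigma(u)=1/\bar u$. After a rotation of $u$,
\begin{equation}\label{eq:XY}
X(u)=\frac ru+\sum_{j=0}^d\alpha_ju^j,\qquad Y(u)=ru+\sum_{j=0}^d\bar\alpha_ju^{-j},\qquad r>0,\ \alpha_d\ne0 .
\end{equation}

\begin{corollary}\label{cor:rat}
If $X$ maps the unit circle bijectively onto a positively oriented Jordan curve, the interior of this curve is of type $d$. In particular every type $d\ge1$ occurs.
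\end{corollary}

\begin{proof}
The first claim follows from the argument principle and Theorem~\ref{th:main}. For $d=1$, take $X(u)=u+r/u$ with $r<1$. For $d\ge2$, take $X(u)=u+r/u+\alpha u^d$ with $\alpha\neq0$ and $r+d|\alpha|<1$. On the unit circle we have $|X(u)-X(u')|\ge(1-r-d|\alpha|)|u-u'|$, so the curve is simple. Also $|X(u)-u|<1$ there, so it winds once positively around $0$.
\end{proof}

Note that the map in Corollary~\ref{cor:rat} is not a conformal map of the disc onto the exterior of the curve. It covers the exterior once and the interior twice.

\subsubsection{Expression for $P_n$}

Consider a domain as in Corollary~\ref{cor:rat}, with $d\ge2$, and let $N=d^2-1$. We assume that there are $2N$ distinct nonzero numbers $w_a,\tilde w_a$ such that
\begin{equation}\label{eq:double}
X(w_a)=X(\tilde w_a),\qquad Y(w_a)=Y(\tilde w_a),\qquad a=1,\dots,N .
\end{equation}
This is the number of double points of a generic curve with these pole orders; see \cite[Section 3.3]{BEGO}. The determinants below and the space $\mathcal W$ in the proof are taken from \cite[Section 4]{BEGO}. Let $\delta_m$ be the column vector $(w_a^m-\tilde w_a^m)_{1\le a\le N}$, and set
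\[
\tau_n=\det(\delta_{n+1},\dots,\delta_{n+N}),\qquad
\Theta_n(u)=\det\begin{pmatrix}\delta_{n+1}&\cdots&\delta_{n+N+1}\\ u^{n+1}&\cdots&u^{n+N+1}\end{pmatrix}.
\]

\begin{theorem}\label{th:explicit}
Under the assumption \eqref{eq:double}, we have $\tau_n\ne0$ for all $n\ge0$, and
\begin{equation}\label{eq:hn}
h_n=(-1)^N\,\bar\alpha_d\,\alpha_d^{\,d}\;r^{2n+1-d}\;\frac{\tau_{n+1}}{\tau_n} .
\end{equation}
If $u_0,\dots,u_d$ are the solutions of $X(u)=z$, then for all but finitely many $z$,
\begin{equation}\label{eq:Pn}
P_n(z)=\frac{\bar\alpha_d^{\,d}\,r^n}{\bar\tau_n}\sum_{i=0}^d\frac{\bar\Theta_n(1/u_i)}{\prod_{j\ne i}\big(Y(u_i)-Y(u_j)\big)} .
\end{equation}
\end{theorem}

\begin{proof}
If $\psi$ is a wave vector at $(z,s)$, then \eqref{eq:wave} and \eqref{eq:psixi} show that $\ip\psi{e_n}=\ip{\bar P_n(Z^*)\psi}\xi$ is the value at $(z,s)$ of the polynomial
\begin{equation}\label{eq:Phi}
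\Phi_n(z,s)=\bar P_n(s)\big(q(z)-s\big)-\Big\langle\frac{\bar P_n(s)-\bar P_n(Z^*)}{s-Z^*}\,v_z,\ \xi\Big\rangle .
\end{equation}
The last term has degree at most $d-1$ in $z$ and at most $n-1$ in $s$.

Consider the Laurent polynomial $\varphi_n(u)=\Phi_n(X(u),Y(u))$. Near $u=0$ it equals $\ip{k_z}{e_n}=h_nz^{-n-1}+O(z^{-n-2})$, with $z=X(u)$. As $u\to\infty$, the term $\bar P_n(Y)q(X)$ dominates in \eqref{eq:Phi}. Therefore $\varphi_n$ is a polynomial, with lowest and highest terms
\begin{equation}\label{eq:ends}
\varphi_n(u)=h_nr^{-n-1}u^{n+1}+\dots+q_d\,\alpha_d^{\,d}\,r^n\,u^{n+N+1},\qquad q_d=\bar\alpha_d\,r^{-d}.
\end{equation}

Let $\mathcal W$ be the space of polynomials $f$ with $f(w_a)=f(\tilde w_a)$ for all $a$. It has codimension $N$ in $\C[u]$. It contains $1,\varphi_0,\varphi_1,\dots$, whose degrees are $0,N+1,N+2,\dots$. Their span also has codimension $N$, so they form a basis of $\mathcal W$.

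By \eqref{eq:ends}, a nonzero element of $\mathcal W$ divisible by $u^{n+1}$ is a combination of the $\varphi_m$ with $m\ge n$. Its degree is thus at least $n+N+1$. So $\mathcal W$ contains no nonzero combination of $u^{n+1},\dots,u^{n+N}$, which means that $\tau_n\ne0$.

The polynomial $\Theta_n$ lies in $\mathcal W$, because $\Theta_n(w_a)-\Theta_n(\tilde w_a)$ is a determinant with two equal rows. Its extreme terms are $(-1)^N\tau_{n+1}u^{n+1}$ and $\tau_nu^{n+N+1}$. Hence
\[
\varphi_n=q_d\,\alpha_d^{\,d}\,r^n\,\Theta_n/\tau_n ,
\]
since the difference is an element of $\mathcal W$ of the kind just excluded. Comparing lowest terms gives \eqref{eq:hn}.

Finally, let $\Phi_n^*(z,s)=\overline{\Phi_n(\bar s,\bar z)}$. By \eqref{eq:Phi}, this polynomial has degree $d$ in $s$, with leading coefficient $\bar q_dP_n(z)$. Moreover $\Phi_n^*(X(u),Y(u))=\bar\varphi_n(1/u)$. By the uniqueness in Theorem~\ref{th:main}, the numbers $Y(u_i)$ are the $d+1$ roots of $F(z,\cdot)$, and they are distinct for all but finitely many $z$. Lagrange interpolation at these points gives
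\[
\bar q_dP_n(z)=\sum_{i=0}^d\frac{\bar\varphi_n(1/u_i)}{\prod_{j\ne i}(Y(u_i)-Y(u_j))},
\]
which is \eqref{eq:Pn}.
\end{proof}

\begin{example}[Four terms, $d=2$]
Let $X(u)=r/u+u+\alpha u^2$, with $r,\alpha>0$ and $r+2\alpha<1$. Expanding at $u=0$, we find
\[
q(z)=\frac{\alpha}{r^2}z^2+\frac zr-\frac{2\alpha}r,\qquad t=1+2\alpha^2-r^2 .
\]
Here $N=3$. With $p=w\tilde w$, the equations \eqref{eq:double} become
\[
(p-1)\big(rp^2+(r-1)p+r\big)=0,\qquad \alpha(w+\tilde w)=\frac rp-1 ,
\]
so the double points are obtained by solving quadratic equations.
\end{example}

\subsection{A sharp moment inequality}\label{sec:mom}

By \eqref{eq:b}, each $b_{jk}$ is a polynomial in finitely many moments of $g$.

\begin{corollary}
For every shade function $g$ and every $d\ge1$,
\begin{equation}\label{eq:ineq}
\det\begin{pmatrix}
b_{00}&\cdots&b_{0d}&b_{10}\\
\vdots&&\vdots&\vdots\\
b_{d0}&\cdots&b_{dd}&b_{d+1,0}\\
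b_{01}&\cdots&b_{0,d+1}&b_{11}+b_{00}^2
\end{pmatrix}\ge0 .
\end{equation}
Equality holds if and only if $g$ is the characteristic function of a quadrature domain of order at most $d$, or $g=n_M-1$ for a cover of type at most $d$.
\end{corollary}

\begin{proof}
By \eqref{eq:norm}, $\|Z^*\xi\|^2=b_{11}+b_{00}^2$. So the matrix is the Gram matrix of $\xi,Z\xi,\dots,Z^d\xi,Z^*\xi$. It is singular if and only if the first $d+1$ vectors are dependent or the last one is in their span. The first case is described by the theorem of Putinar recalled in Section~\ref{sec:op}. The second is described by Proposition~\ref{prop:q} and Theorem~\ref{th:main}.
\end{proof}

For $d=1$ and $a_{10}=0$, the inequality reads $a_{11}^2-|a_{20}|^2\ge a_{00}^4/4$. This is the classical fact that ellipses minimize the determinant of the inertia matrix at fixed area. For a shape of type at most $d$, the kernel of the matrix in \eqref{eq:ineq} determines $q$. Formula \eqref{eq:Omega} then recovers the shape exactly from finitely many moments.

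\section{Conclusion}\label{sec:conc}

We have identified the shapes whose exponential polynomials are complete and satisfy a finite term relation. They are the doubly covered regions of the covers of Definition~\ref{def:cover}. The ellipses are the first case of an infinite hierarchy, and this hierarchy is dense among all smooth shapes.

Two questions remain. First, we have not classified the finite term relations of incomplete systems. These include the radial shade functions other than characteristic functions of discs, so their shapes need not be algebraic. Second, our explicit formulas are limited to genus zero. The polynomials \eqref{eq:Phi} define functions with a single pole on every cover, and we expect that in higher genus $\tau_n$ is replaced by a theta function on a generalized Jacobian of the curve $F=0$.

\appendix
\section{Proof of Proposition~\ref{prop:complete}}\label{app}

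We use a theorem of Clancey (\cite{Cl84}; see also \cite[Theorems 1.1 and 2.1]{Cl18}). For \emph{every} $z\in\C$, the equation $(z-Z)k=\xi$ has a unique solution $k_z$ orthogonal to $\ker(z-Z)$. With this definition, \eqref{eq:E} holds for all $z,w\in\C$, where $E(w,w)=0$ if the integral diverges. Moreover $E(\cdot,w)$ is continuous on $\C$. In particular $\|k_z\|\le1$.

Let $g=\chi_\Omega$ as in the proposition, and put $m_x(z)=\ip{k_z}x$ for $x\in\HH$. This function is holomorphic outside $\overline\Omega$ and vanishes at infinity. We claim that it is continuous on $\C$ and satisfies $\bar\partial^2m_x=0$ in $\Omega$.

As $\|k_z\|\le1$, it is enough to check this for $x=k_w$, where $m_x=1-E(\cdot,w)$. Given a disc $\Delta\subset\Omega$, the function $E$ is the product of the exponential transforms of $\Delta$ and of $\Omega\setminus\Delta$. The second factor is holomorphic in $z\in\Delta$. In coordinates where $\Delta$ is the unit disc, the first is $|z-w|^2/(1-z\bar w)$ for $|w|<1$ and $1-\bar z/\bar w$ for $|w|\ge1$. This proves the claim.

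We may thus write $m_x=\bar zA_x+B_x$ in $\Omega$, with $A_x$ and $B_x$ holomorphic. For $\rho<\operatorname{dist}(z,\partial\Omega)$, Green's formula gives $\oint_{|\zeta-z|=\rho}m_x\,d\zeta=2\pi i\rho^2A_x(z)$, so that
\begin{equation}\label{eq:A}
\rho\,|A_x(z)|\le\max_{|\zeta-z|=\rho}|m_x(\zeta)| .
\end{equation}
Hence there are vectors $\kappa_z$, $z\in\Omega$, with $A_x(z)=\ip{\kappa_z}x$. Applying $\bar\partial$ to the identity $zm_x-m_{Z^*x}=\ip\xi x$ gives $Z\kappa_z=z\kappa_z$. The vector $(\bar z-Z^*)\kappa_z$ is orthogonal to $\ker(z-Z)$, and by \eqref{eq:comm} its image under $z-Z$ is $\ip{\kappa_z}\xi\xi$. Therefore
\begin{equation}\label{eq:kappa}
(\bar z-Z^*)\kappa_z=\ip{\kappa_z}\xi\,k_z .
\end{equation}

Let $\mathcal L$ be the closed span of the $\kappa_z$. If $x\perp\mathcal L$, then $m_x$ is continuous on $\C$ and holomorphic off $\partial\Omega$. It is then entire, hence zero. So $\mathcal L$ contains every $k_z$. By \eqref{eq:kappa}, $\mathcal L$ is a nonzero reducing subspace, and thus $\mathcal L=\HH$.

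Suppose now that some $x\ne0$ is orthogonal to all the $Z^n\xi$. Then $A_x\not\equiv0$, since $\mathcal L=\HH$. The function $m_x$ vanishes near infinity, hence on all of $\C\setminus\Omega$. By continuity and \eqref{eq:A}, the product $\operatorname{dist}(z,\partial\Omega)\,A_x(z)$ tends to $0$ at the boundary.

Let $S$ be the Schwarz function of $\partial\Omega$, which is holomorphic near this curve and equal to $\bar z$ on it. The function
\[
SA_x+B_x=m_x+(S-\bar z)A_x
\]
is holomorphic in an inner collar of $\partial\Omega$ and tends to $0$ on $\partial\Omega$. By reflection it vanishes identically. Thus $S=-B_x/A_x$ extends meromorphically to $\Omega$, with finitely many poles. By Green's formula and the residue theorem, $\Omega$ is then a quadrature domain, contrary to the hypothesis. \qed

\end{document}
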